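\documentclass[10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DG}{\Gamma_{\mathrm{DGFi}}}
\newcommand{\Gu}{\Gamma_{\mathbf{u}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{A Potential-Function Proof for Active Anomaly Detection in Heterogeneous Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sequential search for anomalies among $M$ heterogeneous processes, with $K$ probes per step, is revisited. Huang, Cohen, and Zhao introduced a deterministic policy for this problem, called DGFi, and characterized when it is asymptotically optimal. A short, self-contained proof of their result is given. The detection time is bounded by computing the one-step drift of a single potential, a weighted sum of powers of likelihood ratios. This computation replaces the last passage times, concentration inequalities, and trajectory comparisons of earlier proofs, and it requires only that the Kullback--Leibler divergences be positive and finite. The proof applies to any number of targets. It shows that the optimality condition conjectured by the same authors for multiple targets and multiple probes is both sufficient and necessary.
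\end{abstract}

\begin{IEEEkeywords}
Anomaly detection, active hypothesis testing, ordering sampling rules, potential function, drift analysis.
\end{IEEEkeywords}

\section{Introduction}

We study the search for a target hidden in one of $M$ cells. A probe of cell $j$ returns a sample from $g_j$ if the target is there and from $f_j$ if it is not. The searcher probes $K$ cells per step, pays $c$ for each step, and pays $1$ for naming a wrong cell. A policy is asymptotically optimal if its expected cost matches the least possible cost to first order as $c\to0$.

The DGFi policy of Huang, Cohen, and Zhao~\cite{HCZ} ranks the cells by their sums of log-likelihood ratios (LLRs) and probes $K$ consecutive ranks. Ranking couples the $M$ sums, and most of the existing analysis is spent on controlling their joint trajectories. We show that such control is unnecessary.

\subsection{Main Results}

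We reprove the main result of~\cite{HCZ}, which has three parts: the asymptotic risk of DGFi, the optimal asymptotic risk, and a necessary and sufficient condition for the two to agree. These are Theorems~1--3 there and here.

The idea is as follows. Suppose that the target is in cell $m$. Let $S_j$ be the sum LLR of cell $j$, and put $x_j=e^{\theta S_j}$ for $j\ne m$, where $\theta>0$ is small. A probe of an empty cell $j$ reduces $x_j$, on average, by a fraction $\beta_j\approx\theta D(f_j\|g_j)$. It therefore reduces
\[
\sum_{j\ne m}x_j/\beta_j
\]
by exactly $x_j$ on average, whatever $f_j$ and $g_j$ are. Thus probing the highest-ranked empty cells reduces this sum at least as fast as probing with the optimal long-run frequencies. Multiplying the sum by the corresponding term for the target gives our potential. It shrinks geometrically at the required rate when the leading cell is the target, and it loses at least one unit in expectation when the leading cell is empty. These two facts bound the detection time.

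The argument treats targets and empty cells symmetrically, so we write it for $L\ge1$ targets. This also yields Theorem~4 and Conjecture~1 of~\cite{HCZ}.

\subsection{Related Work}

The problem belongs to Chernoff's sequential design of experiments~\cite{Chernoff}. Cohen and Zhao~\cite{CZ} analyzed a rank-based policy for identical cells, and~\cite{HCZ} extended it to heterogeneous cells. The DGFi policy, the rate functions, and the optimality conditions below are from~\cite{HCZ}.

The closest later work is by Tsopelakos and Fellouris. In~\cite{TF1} they obtained the optimal rate, under error constraints and first moments only, using rules that sample at random given the current estimate. That approach is extended to composite hypotheses in~\cite{TFM}. In~\cite{TF2} they proved the asymptotic optimality of rank-based rules under a higher moment condition, allowing the number of targets to be unknown. Their rules round a fractional number of probes at random, and may probe designated cells regardless of rank. They confirm the conjecture of~\cite{HCZ} in the cases where no such forced probing is needed. We borrow their random rounding and use no forced probing.

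The closest work in technique is by Kartik, Nayyar, and Mitra~\cite{KNM}. For fixed-horizon testing with finite alphabets, they select experiments greedily with respect to a sum of small powers of posterior odds and compare this choice with the optimal randomized one. They also suggest that their strategies may be related to deterministic anomaly search. Exponential potentials combined with majorization are familiar from load balancing~\cite{PTW}, and drift bounds on stopping times appear in active testing in~\cite{NJ}. Our contribution is the choice of weights that fits such a potential to DGFi, together with the observation that the same potential pays for all steps with a wrong estimate. The error bound and the lower bound use classical arguments of Wald~\cite{Wald}, the latter in the adaptive form of~\cite[Lemma~1]{KCG}. Their proofs are included.

\section{Problem Formulation}

Let $1\le K<M$ and $1\le L<M$. Under hypothesis $H_\cD$, the targets occupy the $L$-element set $\cD\subset\{1,\dots,M\}$. Each such set has prior probability $\pi_\cD>0$. When $L=1$ we write $m$ in place of $\cD=\{m\}$.

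Under $H_\cD$, the observations $y_j(n)$ are independent over cells $j$ and times $n\ge1$, with density $g_j$ if $j\in\cD$ and $f_j$ otherwise. The two distributions of each cell are mutually absolutely continuous, and their Kullback--Leibler divergences $D(g_j\|f_j)$ and $D(f_j\|g_j)$ are positive and finite.

A strategy $\Gamma$ observes $K$ distinct cells at each time, stops at a time $\tau$, and declares a set $\delta$. Its choices may depend on the past and on independent randomization. Let $\cF_n$ be the history through time $n$. For $0<c<1$, the Bayes risk is
\begin{equation}
R(\Gamma)=\sum_\cD\pi_\cD\bigl[\Pb_\cD(\delta\ne\cD)+c\,\E_\cD\tau\bigr].
\end{equation}
We write $a\sim b$ if $a/b\to1$ as $c\to0$. A policy is \emph{asymptotically optimal} if its risk is $\sim\inf_\Gamma R(\Gamma)$.

Let $\one_j(n)$ indicate that cell $j$ is probed at time $n$, and set
\[
\ell_j(n)=\log\frac{g_j(y_j(n))}{f_j(y_j(n))},\qquad
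S_j(n)=\sum_{s=1}^n\ell_j(s)\one_j(s).
\]
The LLR of $H_\cD$ against $H_{\cD'}$ at the stopping time is
\[
\Lambda_{\cD,\cD'}=\sum_{i\in\cD\setminus\cD'}S_i(\tau)-\sum_{j\in\cD'\setminus\cD}S_j(\tau).
\]
For an event $\mathcal E\in\cF_\tau$ on which $\tau$ is finite, changing measure on each $\mathcal E\cap\{\tau=n\}$ and summing gives
\begin{equation}\label{eq:com}
\Pb_{\cD'}(\mathcal E)=\E_\cD\bigl[e^{-\Lambda_{\cD,\cD'}};\mathcal E\bigr].
\end{equation}

\section{The Deterministic DGF\MakeLowercase{i} Policy}

We place DGFi in a family of policies that can all be analyzed at once.

\subsection{Probing by Rank}

Rank the cells at time $n$ in decreasing order of $S_j(n)$, breaking ties in any way determined by the history. Let $\cD(n)$ be the set of the first $L$ cells. All policies in the family use
\begin{equation}\label{eq:stop}
\tau=\inf\Bigl\{n:\min_{i\in\cD(n),\,j\notin\cD(n)}\bigl(S_i(n)-S_j(n)\bigr)\ge-\log c\Bigr\}
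\end{equation}
and $\delta=\cD(\tau)$.

In any step, the number of probes that fall in a given set of $L$ cells lies in
\[
U=\bigl[\max\{0,K-M+L\},\ \min\{K,L\}\bigr].
\]
An \emph{allocation} $\mathbf u$ assigns to each $\cD$ a number $u_\cD\in U$, independent of $c$. At time $n+1$, the policy $\Gu$ rounds $u_{\cD(n)}$ at random to its floor or ceiling $k$, with mean $u_{\cD(n)}$. It then probes the cells whose ranks at time $n$ are
\begin{equation}\label{eq:window}
L-k+1,\ \dots,\ L-k+K.
\end{equation}
These are the $k$ lowest cells in $\cD(n)$ and the $K-k$ highest cells outside it. An integer allocation gives a deterministic policy.

\subsection{The Choice of Allocation}

Given $\cD$, write $d_i=D(g_i\|f_i)$ for $i\in\cD$ and $d_j=D(f_j\|g_j)$ for $j\notin\cD$. Following~\cite{HCZ}, define
\begin{align*}
\bar G_\cD&=\Bigl(\sum_{i\in\cD}\frac1{d_i}\Bigr)^{-1},&
G_\cD(\kappa)&=\min\Bigl\{\kappa\bar G_\cD,\min_{i\in\cD}d_i\Bigr\},\\
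\bar F_\cD&=\Bigl(\sum_{j\notin\cD}\frac1{d_j}\Bigr)^{-1},&
F_\cD(\kappa)&=\min\Bigl\{\kappa\bar F_\cD,\min_{j\notin\cD}d_j\Bigr\}.
\end{align*}
Equivalently, $F_\cD(\kappa)$ is the largest $r\ge0$ such that
\begin{equation}\label{eq:feasible}
\frac r{d_j}\le1\ \text{ for all }j\notin\cD,
\qquad\sum_{j\notin\cD}\frac r{d_j}\le\kappa.
\end{equation}
The same description holds for $G_\cD(\kappa)$, with the index ranging over $\cD$. The function
\begin{equation}
h_\cD(u)=G_\cD(u)+F_\cD(K-u)
\end{equation}
is continuous and positive on $U$. The DGFi policy $\DG$ is $\Gu$ with each $u_\cD$ maximizing $h_\cD$ over the integers in $U$.\footnote{For several targets, \cite{HCZ} takes maxima over $0\le u\le K$. Since $G_\cD$ is constant on $[L,\infty)$ and $F_\cD$ on $[M-L,\infty)$, moving $u$ to the nearest point of $U$ does not decrease $h_\cD$. So the integer and real maxima are unchanged. The ranks in~\eqref{eq:window} exist only for $k\in U$.}

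For a single target, $U=[0,1]$ and
\begin{equation}\label{eq:hm}
h_m(u)=uD(g_m\|f_m)+F_m(K-u).
\end{equation}
When cell $m$ leads, DGFi thus probes ranks $1,\dots,K$ if $D(g_m\|f_m)+F_m(K-1)\ge F_m(K)$, and ranks $2,\dots,K+1$ otherwise.

\section{Performance Analysis}

Let $I_\cD$ be the maximum of $h_\cD$ over the integers in $U$, and let $I_\cD^*$ be its maximum over all of $U$. Define
\[
I(\DG)=\Bigl(\sum_\cD\frac{\pi_\cD}{I_\cD}\Bigr)^{-1},\qquad
I^*=\Bigl(\sum_\cD\frac{\pi_\cD}{I^*_\cD}\Bigr)^{-1}.
\]
For $L=1$, these are the two rate functions of~\cite{HCZ}, by~\eqref{eq:hm}. The theorems below rest on the upper bounds in Appendix~A and the lower bound in Appendix~B.

\begin{theorem}\label{th:policy}
For every allocation $\mathbf u$,
\begin{equation}\label{eq:risk}
R(\Gu)\sim-c\log c\,\sum_\cD\frac{\pi_\cD}{h_\cD(u_\cD)}.
\end{equation}
In particular, $R(\DG)\sim-c\log c/I(\DG)$.
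\end{theorem}

\begin{IEEEproof}
The error probabilities are $O(c)$ by Lemma~\ref{lem:error}. It therefore suffices to show that $t=\E_\cD\tau$ satisfies $t\sim-\log c/h_\cD(u_\cD)$ for each $\cD$. Lemma~\ref{lem:time} gives the upper bound, and hence $R(\Gu)=O(-c\log c)$. Lemma~\ref{lem:lower} then gives
\[
t\,h_\cD(v)\ge-(1-o(1))\log c,
\]
where $vt$ is the expected total number of probes of targets. In particular, $t\to\infty$. It remains to show that $v\to u_\cD$.

On $\{\tau>n\}$, the conditional mean number of targets probed at time $n+1$ equals $u_\cD$ if $\cD(n)=\cD$, and is always within $K$ of $u_\cD$. Summing over $n$ gives $|v-u_\cD|\,t\le K\,\E_\cD W$, where $W$ counts the times $n<\tau$ with $\cD(n)\ne\cD$. By Lemma~\ref{lem:time}, $\E_\cD W$ is bounded uniformly in $c$. Hence $v\to u_\cD$.
\end{IEEEproof}

Next we identify the least achievable risk.

\begin{theorem}\label{th:optimal}
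We have $\inf_\Gamma R(\Gamma)\sim-c\log c/I^*$.
\end{theorem}

\begin{IEEEproof}
For the upper bound, apply~\eqref{eq:risk} with each $u_\cD$ maximizing $h_\cD$ on $U$. For the lower bound, choose for each $c$ a strategy whose risk is within $c$ of the infimum. Its risk is $O(-c\log c)$, so Lemma~\ref{lem:lower} gives $\E_\cD\tau\ge-(1-o(1))\log c/I^*_\cD$. Multiply by $c\pi_\cD$ and sum.
\end{IEEEproof}

Comparing the two rates gives the optimality criterion. For $L=1$, put $\tilde K_m=\min_{j\ne m}D(f_j\|g_j)/\bar F_m$.

\begin{theorem}\label{th:criterion}
Let $L=1$. Then DGFi is asymptotically optimal if and only if every $m$ satisfies at least one of the following:
\begin{enumerate}
\item[(a)] $D(g_m\|f_m)\ge\bar F_m$;
\item[(b)] $K\le\tilde K_m$;
\item[(c)] $K\ge\tilde K_m+1$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
We have $I_m\le I_m^*$ and $\pi_m>0$. By Theorems~\ref{th:policy} and~\ref{th:optimal}, DGFi is therefore asymptotically optimal exactly when every
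\[
h_m(u)=uD(g_m\|f_m)+\bar F_m\min\{K-u,\tilde K_m\}
\]
attains its maximum over $[0,1]$ at an endpoint. The slope of $h_m$ is $D(g_m\|f_m)>0$ to the left of $K-\tilde K_m$ and $D(g_m\|f_m)-\bar F_m$ to the right. Under (a), $h_m$ is nondecreasing. Under (b) or (c), it is affine on $[0,1]$. If all three fail, its only maximizer is $K-\tilde K_m\in(0,1)$.
\end{IEEEproof}

\begin{corollary}
For $L=1$ and fixed distributions, DGFi fails to be asymptotically optimal for at most three values of $K$, and never for $K=1$.
\end{corollary}

\begin{IEEEproof}
We count as in~\cite{HCZ}. Failure requires $\tilde K_m<K<\tilde K_m+1$ for some $m$, and $\tilde K_m\ge1$. Let $j'$ minimize $D(f_j\|g_j)$, and put $V=\sum_{j=1}^M D(f_{j'}\|g_{j'})/D(f_j\|g_j)$. The index $m=j'$ accounts for at most one $K$. Every other $m$ has $V-1\le\tilde K_m<V$, which confines $K$ to the at most two integers in $(V-1,V+1)$.
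\end{IEEEproof}

\section{Extension to Detecting Multiple Targets}

Theorems~\ref{th:policy} and~\ref{th:optimal} hold for every $L$, so no further analysis is needed.

\begin{theorem}\label{th:multi}
For any $L$ and $K$, DGFi is asymptotically optimal if and only if every $h_\cD$ attains its maximum over $U$ at an integer. This is always so for $K=1$, in which case $I_\cD^*=\max\{\bar F_\cD,\bar G_\cD\}$.
\end{theorem}

\begin{IEEEproof}
As before, the two asymptotic risks agree exactly when $I_\cD=I_\cD^*$ for all $\cD$. If $K=1$, then $U=[0,1]$ and $h_\cD(u)=u\bar G_\cD+(1-u)\bar F_\cD$ is affine.
\end{IEEEproof}

The case $K=1$ is Theorem~4 of~\cite{HCZ}, and sufficiency for general $K$ is their Conjecture~1.

\section{Comparison with Earlier Proofs}

The proofs of Theorems~1 and~2 in the arXiv version of~\cite{HCZ} use nineteen lemmas and assume that the LLRs have moment generating functions near zero. They split the search at three last passage times and bound the spread of the sum LLRs of the empty cells. A separate argument treats the unbalanced case, in which the slowest cell determines $F_m$. The proof in~\cite{TF2} first shows that the estimate converges quickly. It then shows that the sampling frequencies converge quickly, again by proving that the statistics stay close to one another.

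Here Lemma~\ref{lem:drift} replaces these steps. We count the wrong estimates instead of locating the last one, and we never bound the spread. The balanced and unbalanced cases are the two constraints in~\eqref{eq:feasible}, and they enter together in the single inequality~\eqref{eq:greedy}. The only exponential moments used are those that every likelihood ratio has.

We also prove both directions of both asymptotic equivalences. The appendices of~\cite{HCZ} bound the risk of DGFi from above and the optimal risk from below. When $I(\DG)<I^*$ these bounds do not meet, and necessity in Theorem~\ref{th:criterion} requires the other two directions. We do not treat an unknown number of targets, which~\cite{TF2} does.

\section{Conclusion}

The asymptotic risk of DGFi and the exact condition for its optimality were derived from one drift inequality and Wald's classical bounds. The proof is the same for every number of probes and targets, and it needs no moments beyond the Kullback--Leibler divergences.

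\section*{Appendix A: Upper Bounds for Theorem~\ref{th:policy}}

Throughout this appendix the policy is $\Gu$ and the true set $\cD$ is fixed. We begin with the error probability.

\begin{lemma}\label{lem:error}
We have $\Pb_\cD(\delta\ne\cD)\le\bigl(\binom ML-1\bigr)c$.
\end{lemma}

\begin{IEEEproof}
Let $\cD'\ne\cD$. The sets $\cD'\setminus\cD$ and $\cD\setminus\cD'$ have the same positive size. If the policy stops and declares $\cD'$, pairing their elements and using~\eqref{eq:stop} gives $\Lambda_{\cD',\cD}\ge-\log c$. Hence $\Pb_\cD(\delta=\cD')\le c$, by~\eqref{eq:com} with the two sets interchanged. Sum over $\cD'$. (The policy stops almost surely by Lemma~\ref{lem:time}.)
\end{IEEEproof}

We now define the potential. Write $\E=\E_\cD$, $u=u_\cD$, and $h=h_\cD(u)$. For a cell $a$, let $z_a=\ell_a(1)$ if $a\in\cD$ and $z_a=-\ell_a(1)$ otherwise. Then $\E z_a=d_a>0$ and $\E e^{-z_a}=1$, so $z_a$ is not constant. For $0<\theta<1$, the strict Jensen inequality gives
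\[
\beta_a\triangleq1-\E e^{-\theta z_a}\in(0,1).
\]
As $\theta$ decreases from $1$ to $0$, the variable $(1-e^{-\theta z_a})/\theta$ increases from the integrable variable $1-e^{-z_a}$ to $z_a$. Thus $\beta_a/\theta\to d_a$ by monotone convergence. Set
\[
\beta=\max_a\beta_a,\qquad\eta=\min_a\frac{\beta_a}{d_a},\qquad\rho=\eta h-\beta^2,
\]
so that
\begin{equation}\label{eq:limit}
\beta\to0\quad\text{and}\quad\rho/\theta\to h\qquad\text{as }\theta\to0.
\end{equation}
Fix $\theta$, independent of $c$, small enough that $\rho>0$.

From here on, $i$ ranges over the targets and $j$ over the empty cells. Put $x_i(n)=e^{-\theta S_i(n)}$ and $x_j(n)=e^{\theta S_j(n)}$, and define
\begin{equation}\label{eq:potential}
\Phi(n)=\sum_{i,j}\frac{x_i(n)x_j(n)}{\beta_i\beta_j}
=\sum_{i,j}\frac{e^{-\theta(S_i(n)-S_j(n))}}{\beta_i\beta_j}.
\end{equation}
The initial value $\Phi(0)$ is a constant that does not depend on $c$.

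\begin{lemma}\label{lem:drift}
On $\{\tau>n\}$,
\[
\Phi(n)-\E[\Phi(n+1)\mid\cF_n]\ge
\begin{cases}
1,&\cD(n)\ne\cD,\\
\rho\,\Phi(n),&\cD(n)=\cD.
\end{cases}
\]
\end{lemma}

\begin{IEEEproof}
Write $x_a=x_a(n)$ and $\one_a=\one_a(n+1)$. A probe of cell $a$ multiplies $x_a$ by an independent factor of mean $1-\beta_a$. Given $\cF_n$ and the probed set, the $(i,j)$ term of~\eqref{eq:potential} therefore has expected decrease
\begin{equation}\label{eq:term}
\frac{x_ix_j}{\beta_i\beta_j}\bigl[1-(1-\beta_i\one_i)(1-\beta_j\one_j)\bigr].
\end{equation}
This is nonnegative. If $i$ or $j$ is probed, the bracket is at least $\beta_i\beta_j$, so~\eqref{eq:term} is at least $x_ix_j$.

\emph{Suppose that $\cD(n)\ne\cD$.} Then some empty cell $j$ has rank at most $L$, and some target $i$ has rank at least $L+1$. By~\eqref{eq:window}, a cell $a$ of rank $L$ or $L+1$ is probed, and
\[
S_j(n)\ge S_a(n)\ge S_i(n).
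\]
If $a$ is a target, then $x_ax_j\ge1$. If $a$ is empty, then $x_ix_a\ge1$. In both cases one of the decreases~\eqref{eq:term} is at least $1$.

\emph{Suppose that $\cD(n)=\cD$.} Write $\Phi(n)=AB$, where $A=\sum_ix_i/\beta_i$ and $B=\sum_jx_j/\beta_j$, and let $p_a=\E[\one_a\mid\cF_n]$. The bracket in~\eqref{eq:term} is at least $\beta_i\one_i+\beta_j\one_j-\beta^2$. So the expected decrease of $\Phi$ is at least
\begin{equation}\label{eq:expand}
B\sum_ip_ix_i+A\sum_jp_jx_j-\beta^2AB.
\end{equation}

List the empty cells from the top of the ranking down, so that $x_j$ is nonincreasing along the list. The policy probes the first $K-k$ of them. Hence the first $s$ of the numbers $p_j$ have sum
\[
\E\bigl[\min\{s,K-k\}\mid\cF_n\bigr]=\min\{s,K-u\},
\]
because $\min\{s,\cdot\}$ is affine between consecutive integers. By~\eqref{eq:feasible}, the first $s$ of the numbers $F_\cD(K-u)/d_j$ have sum at most $\min\{s,K-u\}$. Since the $x_j$ are positive and nonincreasing, summation by parts gives
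\begin{equation}\label{eq:greedy}
\sum_jp_jx_j\ge\sum_j\frac{F_\cD(K-u)}{d_j}\,x_j\ge\eta F_\cD(K-u)B.
\end{equation}
When the targets are listed from the bottom up, $x_i$ is nonincreasing and the first $k$ are probed. The same argument gives $\sum_ip_ix_i\ge\eta G_\cD(u)A$. Thus~\eqref{eq:expand} is at least $(\eta h-\beta^2)AB=\rho\,\Phi(n)$.
\end{IEEEproof}

The next lemma turns this drift into a bound on the detection time. Let $W$ be the number of times $0\le n<\tau$ at which $\cD(n)\ne\cD$.

\begin{lemma}\label{lem:time}
We have $\E W\le\Phi(0)$ and
\begin{equation}\label{eq:time}
\E\tau\le\Phi(0)+\frac{1+\beta^2}{\rho}\log\bigl(1+c^{-\theta}\Phi(0)\bigr).
\end{equation}
Consequently, $\E\tau\le-(1+o(1))\log c/h$ as $c\to0$.
\end{lemma}

\begin{IEEEproof}
Sum the inequality of Lemma~\ref{lem:drift} over $n<\min\{\tau,T\}$ and take expectations. The left side telescopes to at most $\Phi(0)$, since $\Phi\ge0$. Letting $T\to\infty$ gives $\E W\le\Phi(0)$.

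Now consider the nonnegative, increasing, concave function
\[
\psi(w)=w+\frac{1+\beta^2}{\rho}\log(1+c^{-\theta}w),\qquad w\ge0.
\]
If $\tau>n$, then some target $i$ and empty cell $j$ satisfy $S_i(n)-S_j(n)<-\log c$, for otherwise the condition in~\eqref{eq:stop} would hold. By~\eqref{eq:potential}, it follows that $c^\theta\le\beta^2\Phi(n)$, and so
\[
\psi'(\Phi(n))=1+\frac{1+\beta^2}{\rho\,(\Phi(n)+c^\theta)}\ge1+\frac1{\rho\,\Phi(n)}.
\]
The graph of $\psi$ lies below its tangent at $\Phi(n)$. Together with Lemma~\ref{lem:drift}, this gives, on $\{\tau>n\}$,
\begin{multline*}
\psi(\Phi(n))-\E[\psi(\Phi(n+1))\mid\cF_n]\\
\ge\Bigl(1+\frac1{\rho\,\Phi(n)}\Bigr)\min\{1,\rho\,\Phi(n)\}\ge1.
\end{multline*}
Telescoping as before yields $\E\tau\le\psi(\Phi(0))$, which is~\eqref{eq:time}. Therefore
\[
\limsup_{c\to0}\frac{\E\tau}{-\log c}\le\frac{(1+\beta^2)\,\theta}{\rho}.
\]
The policy does not depend on $\theta$, and by~\eqref{eq:limit} the right side tends to $1/h$ as $\theta\to0$.
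\end{IEEEproof}

\section*{Appendix B: Lower Bound for Theorems~\ref{th:policy} and~\ref{th:optimal}}

\begin{lemma}\label{lem:lower}
Consider any strategies, indexed by $c$, whose risk is $O(-c\log c)$. Fix $\cD$, and let $t=\E_\cD\tau$ and $N_a=\E_\cD\sum_{n=1}^{\tau}\one_a(n)$. For small $c$ we have $0<t<\infty$, the number $v=\sum_{i\in\cD}N_i/t$ lies in $U$, and
\[
t\,h_\cD(v)\ge-(1-o(1))\log c.
\]
\end{lemma}

\begin{IEEEproof}
The priors are positive. So under every hypothesis, $\tau$ has finite mean and the error probability is $O(-c\log c)$.

Choose $i\in\cD$ minimizing $d_iN_i$ and $j\notin\cD$ minimizing $d_jN_j$. Let $\cD'$ be $\cD$ with $i$ replaced by $j$, and write $\Lambda=\Lambda_{\cD,\cD'}=S_i(\tau)-S_j(\tau)$. The integrable variable $\ell_a(n)$ is independent of the event that $\tau\ge n$ and cell $a$ is probed at time $n$. Summing over $n$, which is allowed because $t<\infty$, gives Wald's identity
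\[
\E_\cD\Lambda=d_iN_i+d_jN_j.
\]

Let $p=\Pb_\cD(\delta=\cD)$ and $q=\Pb_{\cD'}(\delta=\cD)$, so that $p\to1$ and $q=O(-c\log c)$. Apply Jensen's inequality to~\eqref{eq:com}, once on $\{\delta=\cD\}$ and once on its complement, omitting a null event. This gives
\begin{align}
d_iN_i+d_jN_j&\ge p\log\frac pq+(1-p)\log\frac{1-p}{1-q}\notag\\
&\ge-p\log q-\log2\notag\\
&\ge-(1-o(1))\log c.\label{eq:info}
\end{align}
In particular, $t>0$ for small $c$. Also $v\in U$, because the number of targets probed in each step lies in $U$.

Finally, put $r=d_jN_j/t$. Every empty cell $a$ has $r/d_a\le N_a/t\le1$, and the ratios $N_a/t$ sum to $K-v$ over the empty cells. Hence $r\le F_\cD(K-v)$ by~\eqref{eq:feasible}. In the same way, $d_iN_i/t\le G_\cD(v)$. So $d_iN_i+d_jN_j\le t\,h_\cD(v)$, and~\eqref{eq:info} completes the proof.
\end{IEEEproof}

\begin{thebibliography}{11}

\bibitem{HCZ}
B.~Huang, K.~Cohen, and Q.~Zhao, ``Active anomaly detection in heterogeneous processes,'' \emph{IEEE Transactions on Information Theory}, vol.~65, no.~4, 2019. Numbering follows arXiv:1704.00766.

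\bibitem{Chernoff}
H.~Chernoff, ``Sequential design of experiments,'' \emph{The Annals of Mathematical Statistics}, vol.~30, no.~3, pp.~755--770, 1959.

\bibitem{CZ}
K.~Cohen and Q.~Zhao, ``Active hypothesis testing for anomaly detection,'' \emph{IEEE Transactions on Information Theory}, vol.~61, no.~3, pp.~1432--1450, 2015.

\bibitem{TF1}
A.~Tsopelakos and G.~Fellouris, ``Sequential anomaly detection under sampling constraints,'' \emph{IEEE Transactions on Information Theory}, vol.~69, 2023. arXiv:2111.09989.

\bibitem{TFM}
A.~Tsopelakos, G.~Fellouris, and O.~Milenkovic, ``Sequential anomaly identification with sampling constraints for composite hypotheses,'' arXiv:2611.10921, 2026.

\bibitem{TF2}
A.~Tsopelakos and G.~Fellouris, ``Ordering sampling rules for sequential anomaly identification under sampling constraints,'' arXiv:2309.14528.

\bibitem{KNM}
D.~Kartik, A.~Nayyar, and U.~Mitra, ``Fixed-horizon active hypothesis testing,'' \emph{IEEE Transactions on Automatic Control}, vol.~67, 2022. arXiv:1911.06912.

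\bibitem{PTW}
Y.~Peres, K.~Talwar, and U.~Wieder, ``The $(1+\beta)$-choice process and weighted balls-into-bins,'' in \emph{Proc. ACM-SIAM Symposium on Discrete Algorithms (SODA)}, 2010.

\bibitem{NJ}
M.~Naghshvar and T.~Javidi, ``Active sequential hypothesis testing,'' \emph{The Annals of Statistics}, vol.~41, no.~6, pp.~2703--2738, 2013.

\bibitem{Wald}
A.~Wald, \emph{Sequential Analysis}. New York: Wiley, 1947.

\bibitem{KCG}
E.~Kaufmann, O.~Capp\'e, and A.~Garivier, ``On the complexity of best-arm identification in multi-armed bandit models,'' \emph{Journal of Machine Learning Research}, vol.~17, no.~1, pp.~1--42, 2016.

\end{thebibliography}

\end{document}
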